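\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}

\title{Asymptotic enumeration of Eulerian circuits\\ in expanders of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain a complete asymptotic expansion for the logarithm of the number of Eulerian circuits in a graph whose normalised spectral gap is bounded below. The error after $k$ correction terms is $O(n/d^{k+1})$, where $n$ is the number of vertices and $d$ is the minimum degree. Nothing is assumed about the degrees except that they are even. For $d\ge C\log^2 n$ the expansion gives the number itself with relative error $O(n^{-A})$, for any prescribed $A$.
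\end{abstract}

\section{Introduction}

An \emph{Eulerian circuit} of a connected graph $G$ with even degrees is a closed walk that traverses each edge once. We write $EC(G)$ for the number of such walks up to cyclic shift; a circuit and its reverse count as different.

Computing $EC(G)$ is $\#P$-complete \cite{BW}. A randomised polynomial approximation scheme was found only recently, by Chen and Liu \cite{CL}. Explicit formulas have been confined to dense graphs. McKay and Robinson \cite{MR} proved that, for odd $n$,
\[
EC(K_n)=2^{\frac{(n-1)^2}{2}}\pi^{-\frac{n-1}{2}}n^{\frac{n-2}{2}}\left(\left(\tfrac{n-3}{2}\right)!\right)^n\left(1+O(n^{-1/2+\varepsilon})\right).
\]
Isaev \cite{I11,I13} extended this, with the same error, to graphs of algebraic connectivity at least $\gamma n$. All degrees of such a graph are of order $n$. We know of no later improvement of the range or of the error.

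More is known about Eulerian orientations. For graphs whose Cheeger constant is proportional to the maximum degree, Isaev, Iyer and McKay \cite{IIM} treated degrees above $n^{1/3+\varepsilon}$. Isaev, McKay and Zhang \cite{IMZ} reached precision $O(n^{-A})$ for degrees much larger than $\log^8n$, and expected $\log^2n$ to suffice. Their cumulant expansion is the closest precedent for our series. It requires a real exponent, whereas the integral for $EC(G)$ used in \cite{MR,I13} has a complex one.

In this paper we remove the density assumption from the theorem of \cite{I13}, find the optimal error in it, and continue the formula to all orders. The result is stated in Section 2.

Two methods are combined. For large degrees we write $EC(G)$ as a coefficient of a stable polynomial and extract that coefficient one variable at a time. Elimination of this kind is due to Gurvits \cite{Gu}, who used it for lower bounds; see \cite{CS} for Eulerian orientations. For small degrees we expand in short closed trails, in the manner of cluster expansions \cite{KP}; see \cite{BBC} for a related expansion for orientations. We match the two series by replacing every edge with many parallel edges, an operation studied for the Martin polynomial in \cite{PY}.

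Sections 3 and 4 contain the reductions and the statements of the estimates. The theorem is deduced from them in Section 5, and the remaining proofs occupy Sections 6--8.

\section{Main result}

Let $G$ be a connected simple graph with vertex set $V$ and edge set $E$, where $|V|=n\ge3$ and $|E|=m$. Let $d_v$ be the degree of $v$, let $d=\min_v d_v$, and fix a vertex $r$ of maximum degree. Denote by $Q$ the Laplacian matrix and by $t(G)$ the number of spanning trees. For $0<\gamma\le1$, we call $G$ a \emph{$\gamma$-expander} if
\begin{equation}\label{gap}
x^TQx=\sum_{uv\in E}(x_u-x_v)^2\ \ge\ \gamma\min_{c\in\mathbb R}\sum_{v}d_v(x_v-c)^2\qquad\text{for all }x\in\mathbb R^V.
\end{equation}
Define $\delta(G)$ and $K_{ec}$ by
\begin{gather*}
EC(G)=e^{\delta(G)}\,2^{m-\frac{n-1}{2}}\pi^{-\frac{n-1}{2}}\sqrt{t(G)}\prod_{v}\left(\frac{d_v}{2}-1\right)!,\\
K_{ec}=-\frac14\sum_{uv\in E}\left(\frac1{d_u+1}-\frac1{d_v+1}\right)^2 .
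\end{gather*}

Let $T$ be a uniformly random spanning tree, directed towards $r$. Put
\begin{align*}
W(\xi)&=\sum_{uv\in E}\left(\log\cosh(\xi_u-\xi_v)-\tfrac12(\xi_u-\xi_v)^2\right),\\
U(\xi)&=\log\E_T\prod_{(u\to v)\in T}\left(1+\tanh(\xi_u-\xi_v)\right).
\end{align*}
Both functions depend only on the differences of the $\xi_v$. Let $X$ be the Gaussian vector, defined modulo constants, with density proportional to $\exp(-\frac12x^TQx)$. The correction terms $\Phi_j=\Phi_j(G)$ are given by the formal power series
\begin{equation}\label{Phi}
\sum_{j\ge1}\Phi_jh^j=\log\E\exp\left(h^{-1}W(i\sqrt h\,X)+U(i\sqrt h\,X)\right),
\end{equation}
in which the expectation is taken term by term.

\begin{Theorem}\label{main}
Let $G$ be a $\gamma$-expander with even degrees.
\begin{itemize}
\item[(a)] For every integer $k\ge0$ there is $C=C(\gamma,k)$ such that
\[
\left|\delta(G)-(\Phi_1+\dots+\Phi_k)\right|\le C\,n/d^{k+1}.
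\]
\item[(b)] For every $A\ge1$ there is $C=C(\gamma,A)$ such that, if $d\ge C\log^2n$ and $k=\lceil(A+1)\log n\rceil$, then
\[
\left|\delta(G)-(\Phi_1+\dots+\Phi_k)\right|\le C\,n^{-A}.
\]
\item[(c)] We have $\Phi_1=K_{ec}+O(n/d^2)$ and $\Phi_j=O(n/d^j)$, with constants depending only on $\gamma$ and $j$.
\end{itemize}
In particular, whatever the degrees,
\begin{equation}\label{closed}
\delta(G)=K_{ec}+O(n/d^2).
\end{equation}
\end{Theorem}

Parts (a) and (b) are proved in Section 5, and part (c) in Section 7.

\begin{Remark}
A graph of algebraic connectivity at least $\gamma n$ satisfies \eqref{gap} and has $d\ge\gamma(n-1)$. So \eqref{closed} replaces the error $O(n^{-1/2+\varepsilon})$ of \cite{I13} by $O(1/n)$. It also shows that the formula of \cite{I13} is asymptotically correct whenever $d/\sqrt n\to\infty$. If $d\ge n^\beta$ for a fixed $\beta>0$, finitely many terms give an asymptotic formula.
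\end{Remark}

\begin{Remark}
The error in \eqref{closed} is optimal at both ends of the range. In both examples below $K_{ec}=0$.

By \cite[Section 5]{IMZ}, the number of regular tournaments is
\[
n^{1/2}\left(2^{n+1}/\pi n\right)^{(n-1)/2}\exp\left(-\tfrac12+\tfrac1{4n}+O(n^{-2})\right).
\]
One with skew adjacency matrix $B$ has $2^{1-n}n^{-2}\det(nI-B)$ spanning trees directed towards $r$. Hadamard's inequality gives $\det(nI-B)\le n^ne^{1/2-1/(2n)}$. By \eqref{best} below, $\delta(K_n)\le-1/(4n)+O(n^{-2})$.

Next take $d$-regular Ramanujan graphs with $d$ large and fixed and girth tending to infinity \cite{LPS}. Then $t(G)^{1/n}\to(d-1)^{d-1}(d^2-2d)^{1-d/2}$, see \cite{M83}. Proposition \ref{sparse} gives $\log p(G)=O(n/d^3)$, and \eqref{prob} yields $\delta(G)=n/(4d^2)+O(n/d^3)$ for large $n$.
\end{Remark}

\begin{Remark}
The proof of (b) applies unchanged to the polynomial $\prod_{uv\in E}(x_u+x_v)$. Thus for $d\ge C\log^2n$ the number of Eulerian orientations is
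\[
2^m(2/\pi)^{(n-1)/2}\,t(G)^{-1/2}\exp\left(\Phi'_1+\dots+\Phi'_k+O(n^{-A})\right),
\]
where $\Phi'_j$ is defined by \eqref{Phi} with $U=0$. This is the range anticipated in \cite{IMZ}.
\end{Remark}

\begin{Remark}
For $d=o(\log^2n)$ the theorem expands $n^{-1}\log EC(G)$ to all orders in $1/d$, but it does not give $EC(G)$ with relative error $o(1)$. We have not been able to obtain such a formula for bounded degrees.
\end{Remark}

\section{Reduction to a coefficient and to a probability}

From now on the positive constants $C,c$ and those in $O(\cdot)$ depend only on $\gamma$ and on parameters declared to be fixed.

For an integer $1\le\lambda\le n$, let $\lambda G$ be the multigraph in which every edge of $G$ is replaced by $\lambda$ distinguishable copies. It satisfies \eqref{gap} and has the same function $U$ as $G$. Hence
\begin{equation}\label{scale}
\Phi_j(\lambda G)=\lambda^{-j}\Phi_j(G).
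\end{equation}
Subsections 3.1, 3.2, 4.1, 5.1 and Section 6 do not use that $G$ is simple. They hold equally for $\lambda G$, with its own $Q$, $m$, $d_v$ and $d$.

\subsection{The Green function}

Let $D=\operatorname{diag}(d_v)$ and $\|x\|_p=(\sum_vd_v|x_v|^p)^{1/p}$. Let $\bar P=I-\frac12D^{-1}Q$ be the lazy random walk, and let $\Pi_0$ be the orthogonal projection onto the constants. By \eqref{gap}, $\|\bar P^s-\Pi_0\|_2\le(1-\gamma/2)^s$. We take $X$ to have covariance matrix
\[
\Gamma=\tfrac12\sum_{s\ge0}(\bar P^s-\Pi_0)D^{-1}.
\]
Then $Q\Gamma b=b$ when $\sum_vb_v=0$, and for all real $b$
\begin{equation}\label{energy}
b^T\Gamma b\le\gamma^{-1}\sum_vb_v^2/d_v.
\end{equation}
In particular, the effective resistances $R_{uv}=\E(X_u-X_v)^2$ are $O(1/d)$.

For $r\in S\subseteq V$, let $\mathcal X_S$ be $\mathbb C^S$ modulo constants, with the norm $\|\xi\|=\max_{u,v}|\xi_u-\xi_v|$. Let $B_\rho$ be its open ball of radius $\rho$ about $0$. The gradient of a function on $\mathcal X_S$ is a vector $b\in\mathbb C^S$ with zero sum. For such $b$, extended by zero to $V$, put $\|b\|_*=\max_v|b_v|/d_v$ and $\Gamma_Sb=(\Gamma b)|_S\in\mathcal X_S$.

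The inverse $Q_S$ of $\Gamma_S$ is the Schur complement of $Q$ onto $S$. It is a Laplacian with nonnegative weights. The vector $\Gamma b$ is harmonic outside $S$, so $\|\Gamma b\|=\|\Gamma_Sb\|$. Since $2m/d\le n^2$, we have
\[
\|\bar P^sD^{-1}b\|_\infty\le\min\{1,\,n(1-\gamma/2)^s\}\,\|b\|_*.
\]
Summing over $s$ gives
\begin{equation}\label{kappa}
\|\Gamma_Sb\|\le\kappa\|b\|_*,\qquad\kappa=C\log n.
\end{equation}

\subsection{A stable polynomial}

Put
\[
f(x)=\prod_{v\ne r}x_v\ \sum_T\ \prod_{uv\in E\setminus T}(x_u+x_v),
\]
where $T$ runs over the spanning trees. This polynomial enumerates by out-degrees the pairs consisting of an orientation of $G$ and a spanning tree of it directed towards $r$. It is homogeneous of degree $m$ and has degree at most $d_v$ in $x_v$.

By the BEST theorem \cite{BEST}, an Eulerian orientation has $\prod_v(d_v/2-1)!$ Eulerian circuits for each such tree. As in \cite{MR,I11}, it follows that
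\begin{equation}\label{best}
EC(G)=\prod_v\left(\frac{d_v}2-1\right)!\ \cdot\ \Big[\prod_vx_v^{d_v/2}\Big]f.
\end{equation}

A homogeneous polynomial is \emph{stable} if it does not vanish when all variables lie in a common open half-plane whose boundary contains $0$. The polynomial $f$ is stable; this is the standard argument of \cite{COSW}. The sum over $T$ equals $\prod_{uv\in E}(x_u+x_v)$ times the reduced determinant of the Laplacian with weights $1/(x_u+x_v)$. These weights lie in one open half-plane, so the Hermitian form of that matrix has no nontrivial zero.

Substituting $x_v=e^{2\xi_v}$ gives
\begin{equation}\label{psi}
\psi(\xi):=\log f(e^{2\xi})-\sum_vd_v\xi_v=\log\left(2^{m-n+1}t(G)\right)+\tfrac12\xi^TQ\xi+W(\xi)+U(\xi).
\end{equation}

The edges of $T$ form a determinantal process whose kernel is the orthogonal projection $\Pi$ of $\mathbb R^E$ onto the gradients \cite{BP}. Here $\Pi_{ee}=R_e$ and $\sum_eR_e=n-1$. With $w_{uv}=e^{-\xi_u-\xi_v}/\cosh(\xi_u-\xi_v)$ we therefore have
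\[
U(\xi)=2\sum_{v\ne r}\xi_v+\log\det\left(I+\Pi\operatorname{diag}(w_e-1)\Pi\right).
\]
If all $|\xi_v|\le1/10$, then $|w_e-1|\le1/2$, so the derivative of the last term in $w_e$ has modulus at most $2R_e$. Put $\omega_v=1+\sum_{e\ni v}R_e$. Then $\sum_v\omega_v\le3n$ and $\omega_v\le Cd_v/d$. On $B_{1/10}$ we obtain
\begin{equation}\label{WU}
|\partial_vU|\le C\omega_v,\qquad\|\nabla U\|_*\le C/d,\qquad\|\nabla W(\xi)\|_*\le C\|\xi\|^3.
\end{equation}

\subsection{Transition systems}

A \emph{transition system} of a multigraph $H$ with even degrees is a choice, at each vertex, of a pairing of the incident edges. It splits the edges into closed trails. Let $p(H)$ be the probability that a uniformly random transition system has just one closed trail. Then $EC(H)=2p(H)\prod_v(\deg_H v-1)!!$.

For even $x$, define $\sigma(x)$ by
\[
(x-1)!!=2^{x/2}\,(x/2-1)!\,\sqrt{x/2\pi}\;e^{\sigma(x)}.
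\]
Stirling's series gives an asymptotic expansion $\sigma(x)\sim\sum_{j\ge1}\sigma_jx^{-j}$, which begins $-1/(4x)+O(x^{-3})$. Since $t(\lambda G)=\lambda^{n-1}t(G)$,
\begin{equation}\label{prob}
\log p(\lambda G)=\tau_0-\tfrac12\log\lambda+\delta(\lambda G)-\sum_v\sigma(\lambda d_v),\qquad\tau_0=\tfrac12\log\frac{\pi\,t(G)}{2\prod_vd_v}.
\end{equation}
The number $2m\,t(G)/\prod_v d_v$ is the product of the nonzero eigenvalues of $D^{-1}Q$, and these lie in $[\gamma,2]$. So $\tau_0=O(n)$.

\section{Asymptotic estimates}

\subsection{Formal Laplace expansions}

For an analytic function $\varphi$ on $B_\rho\subset\mathcal X_S$, put
\[
N_\varphi(\xi)=\Gamma_S\nabla\varphi(\xi)-\xi .
\]
Call $\varphi$ \emph{admissible} if $\|N_\varphi\|\le\rho/100$ on $B_\rho$. Admissible functions form a convex set. By Cauchy's estimate, the derivative of $N_\varphi$ has norm at most $1/10$ on $B_{9\rho/10}$. Hence $\varphi$ has a unique critical point $\xi^*=-N_\varphi(\xi^*)$. Its Hessian $\mathcal H$ at that point, in the coordinates $\xi_r=0$, is invertible.

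Let $\varphi_{\ge3}$ be the part of degree at least $3$ of the Taylor series at $\xi^*$. Let $Z$ be a formal Gaussian vector with covariance $\mathcal H^{-1}$. Define $F_j(\varphi)$ by
\begin{equation}\label{formal}
\sum_{j\ge0}F_j(\varphi)h^{j-1}=\frac{\varphi(\xi^*)}h+\frac12\log\frac{(2/\pi)^{|S|-1}}{\det\mathcal H}+\log\E\exp\left(h^{-1}\varphi_{\ge3}(i\sqrt h\,Z)\right).
\end{equation}
The branch of the logarithm is fixed by continuity from $\varphi=\frac12\xi^TQ_S\xi$. When $\varphi$ is real on real vectors, \eqref{formal} is the Laplace expansion, as $h\to0$, of
\begin{equation}\label{laplace}
\log\int e^{\varphi(\xi^*+i\theta)/h}\prod_{v\in S\setminus\{r\}}\frac{d\theta_v}{\pi\sqrt h},
\end{equation}
where the integral is over a small box about $0$. We write $F_{\le k}=F_0+\dots+F_k$.

\begin{Lemma}\label{variation}
Let $\varphi$ be admissible and let $g$ be bounded and analytic on $B_\rho$. Put $\langle g\rangle_j=\frac{d}{ds}F_j(\varphi+sg)|_{s=0}$. Then $\langle g\rangle_0=g(\xi^*)$ and
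\[
|\langle g\rangle_j|\le\left(\frac{Cj}{d\rho^2}\right)^j\sup_{B_\rho}|g|,
\]
where $C$ depends only on $\gamma$. If $\varphi+g$ is also admissible, the same bound holds for $|F_j(\varphi+g)-F_j(\varphi)|$.
\end{Lemma}

In what follows $\rho=c_0/\sqrt{\log n}$, where $c_0=c_0(\gamma)$ is a sufficiently small constant.

\begin{Proposition}\label{dense}
Fix $A\ge2$. If $n$ and $d/\log^2n$ are sufficiently large and $2\log n\le k\le A\log n$, then $\psi$ is admissible and
\[
\log\Big[\prod_vx_v^{d_v/2}\Big]f=F_{\le k}(\psi)+O(ne^{-k}).
\]
\end{Proposition}

Lemma \ref{variation} and Proposition \ref{dense} are proved in Section 6.

\subsection{Expansion in closed trails}

For $S\subseteq V$, put
\[
Z_S(H;z)=\E\prod_{\mathcal C}\left(1-z^{|\mathcal C|}\right).
\]
The expectation is over a uniformly random transition system of $H$. The product is over those of its closed trails that avoid $S$, and $|\mathcal C|$ is the number of edges. Let $S_0\ni r$ consist of $\lceil\sqrt n\,\rceil$ vertices of largest degree, and define
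\[
a_s(1/\lambda)=[z^s]\log Z_{S_0}(\lambda G;z).
\]

\begin{Proposition}\label{sparse}
There are $\zeta>1$ and $d_0$, depending only on $\gamma$, for which the following statements hold.
\begin{itemize}
\item[(i)] Each $a_s(h)$ is a rational function, and $|a_s(h)|\le100^sn$ for complex $|h|\le d/(4s)$.
\item[(ii)] $\log p(G)=O(n)$.
\item[(iii)] If $d_0\le d\le n^{1/4}$, $\lambda\le n$, $\ell^2\le\lambda d$ and $\zeta^\ell\le n^{1/16}$, then
\[
|a_\ell(1/\lambda)|\le n\zeta^{-\ell},\qquad\log p(\lambda G)=\sum_{s=1}^{\ell}a_s(1/\lambda)+O(n\zeta^{-\ell}).
\]
\end{itemize}
\end{Proposition}

Proposition \ref{sparse} is proved in Section 8.

\section{Proof of Theorem \ref{main}}

Here we prove (a) and (b). The proof of (c) in Section 7 is independent of them.

\subsection{Large degrees}

Assume the hypotheses of Proposition \ref{dense}. Put $\varphi^\circ=\frac12\xi^TQ\xi$ and $\varphi_s=\varphi^\circ+W+sU$. Let $|s|\le d\rho^3$. By \eqref{kappa} and \eqref{WU}, on $B_\rho$ we have
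\[
\|N_{\varphi_s}\|\le C\kappa\rho^3\le\rho/100,\qquad|\varphi_s-\varphi^\circ|\le Cm .
\]
Let $F_{ij}$ be the coefficient of $s^i$ in $F_j(\varphi_s)-F_j(\varphi^\circ)$. Lemma \ref{variation} and Cauchy's estimate give, for $j\le k$,
\[
|F_{ij}|\le Cm\left(\frac{Cj}{d\rho^2}\right)^j(d\rho^3)^{-i}\le Cm\,\varepsilon^{i+j},\qquad\text{where }\ \varepsilon=\frac{C\log^2n}{d}\le\frac1{10}.
\]

We have $F_1(\varphi^\circ)=\frac12\log((2/\pi)^{n-1}/t(G))$, and $F_j(\varphi^\circ)=0$ for $j\ne1$. Now set $s=h$. The Laplace expansion of the integral of $e^{\varphi_h/h}$ may be centred either at the critical point of $\varphi_h$ or at $0$. The second choice produces \eqref{Phi}. Therefore $\sum_{i,j}F_{ij}h^{i+j-1}=\sum_l\Phi_lh^l$, and so
\begin{gather*}
|\Phi_l|\le Cm(l+2)\varepsilon^{l+1}\qquad(l<k),\\
F_{\le k}(\varphi_1)=F_1(\varphi^\circ)+\sum_{l<k}\Phi_l+O(mk10^{-k}).
\end{gather*}
Since $m\le n^3$, also for $\lambda G$, the last error is $O(ne^{-k})$. Combining this with \eqref{best}, \eqref{psi} and Proposition \ref{dense}, we get
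\[
\delta(G)=\sum_{l<k}\Phi_l+O(ne^{-k}).
\]
Taking $k=\lceil(A+1)\log n\rceil+1$ proves (b). Note that for a simple graph the condition $d\ge C\log^2n$ forces $n$ to be large.

Now fix $\beta>0$ and $A$. If $d\ge n^\beta$ and $n$ is large, then $\varepsilon\le n^{-\beta/2}$. The bound on $\Phi_l$ shows that, for every sufficiently large fixed $j_1$,
\begin{equation}\label{poly}
\delta(G)=\sum_{l\le j_1}\Phi_l+O(n^{-A}).
\end{equation}
Together with (c), this proves (a) when $d\ge n^\beta$ and $n$ is large.

\subsection{Small degrees}

Fix $k$ as in (a). If $d$ is bounded, then (a) says only that $\delta(G)=O(n)$, which follows from \eqref{prob} and Proposition \ref{sparse}(ii). So we may assume that $d$ is large and that $d\le n^\beta$, where $\beta=\beta(\gamma,k)$ is as small as we wish.

For $j\ge1$ put $\tau_j=\Phi_j-\sigma_j\sum_vd_v^{-j}$. By (c), $\tau_j=O(n/d^j)$. By \eqref{prob}, it is enough to find a fixed $j_0\ge k$ such that
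\begin{equation}\label{goal}
\log p(G)=\sum_{j=0}^{j_0}\tau_j+O(n/d^{k+1}).
\end{equation}

Write $a_s(h)=\sum_ja_{sj}h^j$ and put
\[
\ell_0=\left\lceil\frac{2(k+1)\log d}{\log\zeta}\right\rceil,\qquad\ell_1=\left\lfloor\frac{\log n}{16\log\zeta}\right\rfloor .
\]
Our assumptions give $\ell_0^2\le d$ and $\ell_0\le\ell_1$. Choose a fixed $j_0\ge k+1$ with $101^{\ell_0}(4\ell_0/d)^{j_0+1}\le d^{-k-1}$. Parts (i) and (iii) of Proposition \ref{sparse}, the latter with $\lambda=1$, give
\begin{equation}\label{step1}
\log p(G)=\sum_{j\le j_0}\sum_{s\le\ell_0}a_{sj}+O(n/d^{k+1}).
\end{equation}

To identify the inner sums we use the following observation. Let $q$ be a large fixed integer, let $s$ be large, and put $\Lambda=\lceil\zeta^{s/(2j_0)}\rceil$. Suppose that $g$ is analytic and $O(101^s)$ on $|h|\le1/(4s)$, and that $g(1/\lambda)=O(\zeta^{-s})$ for $\lambda=\Lambda,2\Lambda,\dots,(q+1)\Lambda$. Then the Taylor coefficients of $g$ up to order $j_0$ are $O(\zeta^{-s/2})$.

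Indeed, at these $q+1$ points $g$ differs from its Taylor polynomial of degree $q$ by $O(101^s(4s/\Lambda)^{q+1})=O(\zeta^{-s})$. Lagrange interpolation then bounds the $j$th coefficient by $O(\Lambda^j\zeta^{-s})$.

First apply this to $g=a_s/n$, using Proposition \ref{sparse}. We obtain
\begin{equation}\label{step2}
a_{sj}=O(n\zeta^{-s/2})\qquad(s\le\ell_1,\ j\le j_0).
\end{equation}
For bounded $s$ this is immediate from part (i).

Next take $s=\ell_1$. The relevant values of $\lambda$ now lie between a fixed positive power of $n$ and $n$. So \eqref{poly} applies to $\lambda G$. With \eqref{scale} and \eqref{prob} it gives, for some fixed $j_1\ge j_0$,
\[
\log p(\lambda G)=\sum_{j=0}^{j_1}\tau_j\lambda^{-j}+O(\log n).
\]
By Proposition \ref{sparse}(iii), the observation applies to
\[
g(h)=n^{-1}\Big(\sum_{s\le\ell_1}a_s(h)-\sum_{j\le j_1}\tau_jh^j\Big).
\]
Hence $\sum_{s\le\ell_1}a_{sj}=\tau_j+O(n\zeta^{-\ell_1/2})$ for $j\le j_0$. By \eqref{step2},
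\[
\sum_{s\le\ell_0}a_{sj}=\tau_j+O(n\zeta^{-\ell_0/2})=\tau_j+O(n/d^{k+1}).
\]
Substituting this in \eqref{step1} gives \eqref{goal}, and (a) is proved.\qed

\section{Proofs of Lemma \ref{variation} and Proposition \ref{dense}}

\subsection{Proof of Lemma \ref{variation}}

Use the coordinates $\xi_r=0$, and put
\[
\mathcal L=\sum_{u,v\in S\setminus\{r\}}\E\left[(X_u-X_r)(X_v-X_r)\right]\partial_u\partial_v .
\]
The series $\langle g\rangle=\sum_j\langle g\rangle_jh^j$ is the formal expectation of $g$ under the weight $e^{\varphi/h}$, and $\langle1\rangle=1$. Integration by parts against the vector field $\Gamma_S\nabla g$ gives the Schwinger--Dyson identity
\begin{equation}\label{SD}
\left\langle(\xi+N_\varphi)\cdot\nabla g\right\rangle=-h\langle\mathcal Lg\rangle .
\end{equation}

Let $\Omega_a$ be the ball of radius $a$ about $\xi^*$, and let $\Theta_s$ be the flow of $\dot\xi=-\xi-N_\varphi(\xi)$. On $\Omega_{\rho/2}$ we have $\|\Theta_s\xi-\xi^*\|\le e^{-s/2}\|\xi-\xi^*\|$. The function
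\[
\mathcal Tg=\int_0^\infty\left(g\circ\Theta_s-g(\xi^*)\right)ds
\]
solves $(\xi+N_\varphi)\cdot\nabla\mathcal Tg=g-g(\xi^*)$. So \eqref{SD} gives $\langle g\rangle=g(\xi^*)-h\langle\mathcal L\mathcal Tg\rangle$. Iterating,
\begin{equation}\label{iter}
\langle g\rangle_j=\left((-\mathcal L\mathcal T)^jg\right)(\xi^*).
\end{equation}

Suppose that $|g|\le1$ on $\Omega_a$, where $\rho/4\le a\le\rho/3$. The function $g\circ\Theta_s-g(\xi^*)$ is analytic on $\Omega_{a'}$ with $a'=\min\{\rho/2,ae^{s/2}\}$. By the Schwarz lemma it is bounded there by $4e^{-s/2}$. Let $0<\epsilon\le\rho/12$. Cauchy's estimate shows that on $\Omega_{a-\epsilon}$ the Hessian of $\mathcal Tg$, as a bilinear form on $\mathcal X_S$, has norm at most
\[
\int_0^\infty\frac{Ce^{-s/2}\,ds}{(\epsilon+\rho\min\{s,1\}/8)^2}\le\frac C{\epsilon\rho}.
\]

Grothendieck's inequality \cite{Pi} states that, for a matrix $B$ and vectors $X'_u$ in a Hilbert space,
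\[
\Big|\sum_{u,v}B_{uv}(X'_u,X'_v)\Big|\le K\max_u|X'_u|^2\sup_{\|y\|_\infty,\|y'\|_\infty\le1}|y^TBy'|,
\]
where $K$ is an absolute constant. Take $X'_u=X_u-X_r$, for which $|X'_u|^2=R_{ur}=O(1/d)$. We get $|\mathcal L\mathcal Tg|\le C/(d\epsilon\rho)$ on $\Omega_{a-\epsilon}$.

Applying this $j$ times in \eqref{iter}, with $\epsilon=\rho/(12j)$, proves the bound on $\langle g\rangle_j$. The last assertion follows by integrating along the segment from $\varphi$ to $\varphi+g$.\qed

\subsection{Partial coefficients}

We turn to Proposition \ref{dense}. The constants $C$ in the rest of this section do not depend on $c_0$. We choose $c_0$ first, and then take $n$ and $d/\log^2n$ large. In particular, the bound of Lemma \ref{variation} is at most $10^{-j}\sup|g|$ for all $j\le k$.

For $r\in S\subseteq V$, let $f_S$ be the coefficient of $\prod_{v\notin S}x_v^{d_v/2}$ in $f$. It is homogeneous, has nonnegative coefficients, and is nonzero by \eqref{best}. Differentiating, and setting a variable to zero, both preserve stability unless the result is identically zero \cite{COSW}. So $f_S$ is stable. Consequently
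\[
\psi_S(\xi)=\log f_S(e^{2\xi})-\sum_{v\in S}d_v\xi_v
\]
is analytic on $B_{1/2}\subset\mathcal X_S$.

Let $x=e^{2\xi}$ with $\xi\in B_{1/2}$, and regard $f_S$ as a polynomial in a single variable $x_v$. It has at most $d_v$ roots $-z_l$. By stability, each $z_l$ lies in the closed convex cone generated by the other variables. Thus $z_l=0$ or $|\arg(z_l/x_v)|\le1$. The numbers $p_l=x_v/(x_v+z_l)$ therefore satisfy
\begin{equation}\label{roots}
|p_l|\le1,\qquad\operatorname{Re}p_l-|p_l|^2=\frac{\operatorname{Re}(z_l/x_v)}{|1+z_l/x_v|^2}\ge\tfrac12|p_l(1-p_l)|.
\end{equation}
Moreover $\partial_v\psi_S=2\sum_lp_l-d_v$ and $\partial_v^2\psi_S=4\sum_lp_l(1-p_l)$. In particular,
\begin{equation}\label{apriori}
\|\nabla\psi_S\|_*\le3\qquad\text{on }B_{1/2}.
\end{equation}

Let $\varepsilon_0=10^{-5}$. We remove the vertices other than $r$ from $V$ one at a time, and prove the following statements for each set $S$ that arises.
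\begin{itemize}
\item[(I)] $\|N_{\psi_S}\|\le\varepsilon_0\rho$ on $B_{4\rho}$.
\item[(II)] If $\eta\in B_{\rho/200}\subset\mathcal X_S$ and $b=Q_S\eta$, then
\[
\left|F_{\le k}(\psi_S-b\cdot\xi)-F_{\le k}(\psi-b\cdot\xi)\right|\le C(n-|S|)e^{-k}.
\]
\end{itemize}
By \eqref{kappa} and \eqref{WU},
\begin{equation}\label{base}
\|N_\psi\|\le C\kappa(\rho^3+1/d)\qquad\text{on }B_{4\rho}.
\end{equation}
So (I) and (II) hold for $S=V$. Subtracting $b\cdot\xi$ changes $N$ by a constant vector of norm $\|\eta\|$. Thus both functions in (II) are admissible once (I) is known. For $S=\{r\}$, statement (II) is the proposition.

Assume (I) and (II) for $S$. Let $v\in S\setminus\{r\}$ and $S'=S\setminus\{v\}$.

\subsection{Removing one variable}

Fix $\xi\in B_{2\rho}\subset\mathcal X_{S'}$ with $\xi_r=0$, and put $g(y)=\psi_S(\xi,y)$. The number $q_v=(Q_S)_{vv}$ is the least value of $x^TQx$ subject to $x_v=1$ and $x|_{S'}=0$. Since $d_r\ge d_v$, condition \eqref{gap} gives $q_v\ge\gamma d_v/2$.

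Let $\bar y$ be the average of the $\xi_u$, $u\in S'$, with weights $-(Q_S)_{vu}/q_v$. Apply $Q_S$ to the definition of $N_{\psi_S}$. By (I),
\[
|g'(y)-q_v(y-\bar y)|\le q_v\varepsilon_0\rho\qquad\text{for }|y-\bar y|\le\rho.
\]
By Rouch\'e's theorem, $g'$ has a unique zero $y^*$ in this disc. It depends analytically on $\xi$ and satisfies $|y^*-\bar y|\le\varepsilon_0\rho$. By Cauchy's estimate, $H=g''(y^*)$ satisfies $|H/q_v-1|\le2\varepsilon_0$.

Cauchy's formula for the coefficient of $x_v^{d_v/2}$ reads
\begin{equation}\label{one}
e^{\psi_{S'}(\xi)}=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{g(y^*+i\theta)}\,d\theta,
\end{equation}
where $e^g$ is continued as an entire function. At $y^*$ the sum $\sum_lp_l=d_v/2$ is real. Also
\[
|1-p_l+p_le^{2i\theta}|^2=1-4(\operatorname{Re}p_l-|p_l|^2)\sin^2\theta-2\operatorname{Im}p_l\,\sin2\theta .
\]
Multiply over $l$ and use $1+x\le e^x$. The imaginary parts cancel, and \eqref{roots} gives
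\[
\left|e^{g(y^*+i\theta)-g(y^*)}\right|\le\exp\left(-\tfrac14|H|\sin^2\theta\right).
\]
So for a constant $\theta_0$, the range $|\theta|>\theta_0$ contributes $O(e^{-cd_v})|e^{g(y^*)}|$ to \eqref{one}.

By \eqref{apriori}, $(g-g(y^*))/H$ is bounded on a disc of constant radius. Hence the equation $g(y^*+i\theta)-g(y^*)=-Hw^2/2$ defines an analytic change of variable $\theta=w+O(w^2)$ on a disc of constant radius. For small $\theta_0$ we may move the path in the $w$-plane to $[-\theta_0,\theta_0]$, at the cost of another error of the same size. Expand $d\theta/dw$ up to order $2k+1$, with remainder at most $(C|w|)^{2k+2}$, and integrate. This gives
\[
e^{\psi_{S'}(\xi)}=e^{g(y^*)}\sqrt{\frac2{\pi H}}\,\Big(1+\sum_{l=1}^k\alpha_l+O\left((Ck/d)^{k+1}+e^{-cd}\right)\Big).
\]
Here $\alpha_l=\alpha_l(\xi)$ is the coefficient of $h^l$ in the normalised Laplace expansion of the integral of $e^{g/h}$, and $|\alpha_l|\le(Cl/d)^l$.

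For $|s|\le10$, define on $B_{2\rho}\subset\mathcal X_{S'}$
\[
\Psi_s(\xi)=g(y^*)+\frac s2\log\frac2{\pi H}+s\log\Big(1+\sum_{l=1}^k\alpha_ls^l\Big).
\]
We have shown that, on $B_{2\rho}$,
\begin{equation}\label{Psi}
\psi_{S'}=\Psi_1+O(e^{-k}),\qquad\Psi_s=\Psi_0+\frac s2\log\frac2{\pi q_v}+O(1).
\end{equation}

Since $g'(y^*)=0$, the vector $N_{\Psi_0}(\xi)$ is the restriction of $N_{\psi_S}(\xi,y^*)$ to $S'$. By Cauchy's estimate and \eqref{kappa}, adding a function that is $O(1)$ on $B_{2\rho}$ changes $N$ on $B_\rho$ by at most $C\kappa/(d\rho)$. This is at most $\varepsilon_0\rho$, because $d/\log^2n$ is large. Therefore
\begin{equation}\label{weak}
\|N_{\Psi_s}\|\le2\varepsilon_0\rho,\qquad\|N_{\psi_{S'}}\|\le2\varepsilon_0\rho\qquad\text{on }B_\rho .
\end{equation}

\subsection{Statement (II) for $S'$}

Let $\eta\in B_{\rho/200}\subset\mathcal X_{S'}$ and $b=Q_{S'}\eta$. Then also $b=Q_S\tilde\eta$, where $\tilde\eta$ is the harmonic extension of $\eta$. Since $\|\tilde\eta\|=\|\eta\|$, statement (II) for $S$ applies to $b$. By \eqref{weak}, the functions $\Psi_s-b\cdot\xi$ and $\psi_{S'}-b\cdot\xi$ are admissible.

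Let $G_{ij}$ be the coefficient of $s^i$ in $F_j(\Psi_s-b\cdot\xi)$. Then
\[
F_l(\psi_S-b\cdot\xi)=\sum_{i+j=l}G_{ij}\qquad(l\le k).
\]
For real $\eta$ this follows by evaluating the integral \eqref{laplace} for $\psi_S-b\cdot\xi$ in the variable $\theta_v$ first. The inner integral is $\exp\left((\Psi_h-b\cdot\xi)/h+O(h^{k+1})\right)$. For complex $\eta$ the identity follows by analytic continuation.

The constant term in \eqref{Psi} affects only $G_{10}$. So Lemma \ref{variation} and Cauchy's estimate give $|G_{ij}|\le C10^{-i-j}$ whenever $j\le k<i+j$. Hence
\[
F_{\le k}(\psi_S-b\cdot\xi)=F_{\le k}(\Psi_1-b\cdot\xi)+O(k10^{-k})=F_{\le k}(\psi_{S'}-b\cdot\xi)+O(e^{-k}).
\]
The last step uses \eqref{Psi} and Lemma \ref{variation} again. This proves (II) for $S'$.

\subsection{Statement (I) for $S'$}

The bound \eqref{weak} is weaker than (I). We recover the loss from (II).

The difference in (II) is analytic in $\eta$. Let $u,w\in S'$ and let $e_u,e_w$ be the coordinate vectors. Differentiate at a point $\eta\in B_{\rho/400}$ in the direction $\Gamma_{S'}(e_u-e_w)$, which has norm at most $1$. By Cauchy's estimate the derivative is $O(ne^{-k}/\rho)$. By Lemma \ref{variation} with $g=\xi_u-\xi_w$, the derivative of each of the two terms is
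\[
-(\xi^*_u-\xi^*_w)+O(1/(d\rho)),
\]
where $\xi^*$ is the corresponding critical point. The critical point of $\psi-b\cdot\xi$ equals $\Gamma b-N_\psi(\xi^*)$. By \eqref{base}, the critical point of $\psi_{S'}-b\cdot\xi$ therefore lies within distance
\[
\mu=C\left(\kappa\rho^3+\kappa/d+1/(d\rho)+ne^{-k}/\rho\right)
\]
of $\eta$.

Every $\xi\in B_{\rho/1000}$ is this critical point for $\eta=\xi+N_{\psi_{S'}}(\xi)$, and this $\eta$ lies in $B_{\rho/400}$ by \eqref{weak}. Thus $\|N_{\psi_{S'}}\|\le\mu$ on $B_{\rho/1000}$. It follows that the Taylor polynomial of degree $2$ of $N_{\psi_{S'}}$ is $O(\mu)$ on $B_{4\rho}$. By \eqref{apriori} and \eqref{kappa}, the Taylor remainder is $O(\kappa\rho^3)$ there.

So $\|N_{\psi_{S'}}\|\le C\mu$ on $B_{4\rho}$. Now $\kappa\rho^2=O(c_0^2)$, and the other terms of $\mu/\rho$ are small when $n$ and $d/\log^2n$ are large. Hence $C\mu\le\varepsilon_0\rho$. This completes the induction and the proof of Proposition \ref{dense}.\qed

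\section{Proof of Theorem \ref{main}(c)}

\subsection{The first term}

Put $y_v=2-\deg_Tv-2\cdot\mathbf 1_{v=r}$, so that $\sum_{(u\to v)\in T}(\xi_u-\xi_v)=y\cdot\xi$. Up to second order,
\[
U(\xi)=\E_T(y\cdot\xi)+\tfrac12\Var_T(y\cdot\xi)-\tfrac12\sum_{uv\in E}R_{uv}(\xi_u-\xi_v)^2+\cdots,
\]
while $W(\xi)=-\frac1{12}\sum_{uv\in E}(\xi_u-\xi_v)^4+\cdots$. Substitution in \eqref{Phi} gives
\begin{equation}\label{first}
\Phi_1=\tfrac14\sum_eR_e^2-\tfrac12\E_T\left(y^T\Gamma y\right).
\end{equation}

Let $\Gamma'_{uv}=\Gamma_{uv}+1/(2m)$. This matrix gives the same quadratic form as $\Gamma$ on vectors with zero sum. Let $\hat A=I-D^{-1/2}QD^{-1/2}$. The spectral decomposition shows that
\[
D^{1/2}\Gamma'D^{1/2}=I+\hat A+\hat AB\hat A,
\]
where $B$ has spectral norm at most $1/\gamma$. Since $G$ is simple, the entries of $\hat A$ are at most $1/d$ and its columns have Euclidean norm at most $d^{-1/2}$. Hence
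\begin{equation}\label{entries}
\Gamma'_{uv}=\frac{\mathbf 1_{u=v}}{d_u}+O\Big(\frac1{d\sqrt{d_ud_v}}\Big),\qquad R_{uv}=\Big(\frac1{d_u}+\frac1{d_v}\Big)\left(1+O(1/d)\right).
\end{equation}
Put $\nu_v=\sum_{u\sim v}1/d_u$. Then $\sum_v\nu_v=n$ and $\E\deg_Tv=(1+\nu_v)(1+O(1/d))$.

The variance of $\deg_Tv$ is $\sum\mu(1-\mu)$, summed over the eigenvalues $\mu$ of the restriction of $\Pi$ to the edges at $v$. The gradient of the indicator of $v$ is an eigenvector with eigenvalue $1$. By \eqref{energy}, the other eigenvalues are at most $1/(\gamma d)$. Therefore $\Var y_v=\nu_v+O((1+\nu_v)/d)$. Also $\sum_f\Pi_{ef}^2=R_e$, which gives $\sum_{u,v}|\operatorname{Cov}(y_u,y_v)|\le8n$. By \eqref{entries},
\[
\sum_{u,v}\operatorname{Cov}(y_u,y_v)\Gamma'_{uv}=2\sum_{uv\in E}\frac1{d_ud_v}+O(n/d^2).
\]

Let $x_v=1/d_v$, so that $(Qx)_v=1-\nu_v$. Then $\E y=Qx+z$, where $z_v=O((1+\nu_v)/d)-2\cdot\mathbf 1_{v=r}$. By \eqref{energy} and the inequality $d<n$,
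\[
(\E y)^T\Gamma\,\E y=x^TQx+2x\cdot z+z^T\Gamma z=\sum_{uv\in E}\Big(\frac1{d_u}-\frac1{d_v}\Big)^2+O(n/d^2).
\]
Note that $\sum_{uv\in E}(1/d_u+1/d_v)^2\le2n/d$. Substituting the last two estimates and \eqref{entries} in \eqref{first}, we find
\[
\Phi_1=-\frac14\sum_{uv\in E}\Big(\frac1{d_u}-\frac1{d_v}\Big)^2+O(n/d^2)=K_{ec}+O(n/d^2).
\]
In particular $\Phi_1=O(n/d)$.

\subsection{The higher terms}

Fix $j\ge2$. By Wick's formula, $\Phi_j$ is a linear combination of the values of finitely many connected diagrams, with coefficients independent of $G$. A node of valence $q$ carries the tensor $\nabla^qW(0)$, with $q\ge4$, or the tensor $\nabla^qU(0)$, with $q\ge1$. Each line carries $\Gamma$. Counting powers of $h$ shows that a diagram with $L$ independent cycles and $u$ nodes of type $U$ has $j=L+u-1$.

We need two bounds. First, if $\sum_i1/p_i=1$, then
\begin{equation}\label{holder}
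\begin{aligned}
|\nabla^qW(0)(y_1,\dots,y_q)|&\le C\prod_i\|y_i\|_{p_i},\\
|\nabla^qU(0)(y_1,\dots,y_q)|&\le\frac Cd\prod_i\|y_i\|_{p_i}.
\end{aligned}
\end{equation}
When one exponent is $1$ and the others are $\infty$, this follows from \eqref{WU} and Cauchy's estimate. The general case follows by the multilinear Riesz--Thorin theorem.

Second, $\bar P^s-\Pi_0$ has norm at most $2$ for $p=1,\infty$, and at most $(1-\gamma/2)^s$ for $p=2$. By interpolation, $\|\Gamma D\|_p\le C$ for each fixed $1<p<\infty$.

Choose a spanning tree of the diagram. Cut each of the other $L$ lines into two legs, and let both legs carry the same independent copy of $X$. Replace each of the $u_1$ nodes of valence one, together with its line, by a leg carrying $\Gamma\nabla U(0)$. No two such nodes are adjacent, because $j\ge2$. The value of the diagram is the expectation of the contraction of the resulting tree, which has $N=2L+u_1$ legs.

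Every remaining node has valence at least two. So $N\ge2$, and each line of the tree has legs on both sides. Contract the tree from its leaves, measuring the vector produced by a subtree with $l$ legs in the norm $\|\cdot\|_{N/l}$. Since $1<N/l<\infty$, the two bounds above apply at every step. The contraction is therefore at most $Cd^{-(u-u_1)}$ times the product of the $\|\cdot\|_N$-norms of the legs.

By \eqref{energy} and \eqref{WU},
\begin{gather*}
\E\|X\|_N^N\le C\sum_vd_v^{1-N/2}\le Cnd^{1-N/2},\\
\|\Gamma\nabla U(0)\|_N^N\le C\sum_v\omega_v(\omega_v/d_v)^{N-1}\le Cnd^{1-N}.
\end{gather*}
H\"older's inequality now bounds the diagram by $Cd^{-(u-u_1)}\cdot nd\cdot d^{-L-u_1}=Cn/d^j$.\qed

\section{Proof of Proposition \ref{sparse}}

\subsection{Part (i)}

Expanding the product in $Z_{S_0}(\lambda G;z)$ gives a sum over families of edge-disjoint closed trails avoiding $S_0$. Group the families according to the number $\mu_e$ of copies of each edge $e\in E$ that they use. Regard $\mu$ as a multigraph with $|\mu|$ edges and degrees $2k_v$. With $h=1/\lambda$, its contribution is
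\[
z^{|\mu|}J(\mu)\prod_e\frac1{\mu_e!}\prod_{i=0}^{\mu_e-1}(1-ih)\ \cdot\ \prod_v\prod_{i=1}^{k_v}\frac1{d_v-(2i-1)h}.
\]
Here $J(\mu)$ is the sum of $(-1)^{\text{number of closed trails}}$ over the transition systems of $\mu$. This weight is rational in $h$ and multiplicative over the components of $\mu$. Only components with at most $s$ edges affect $a_s$, so we discard the others.

Let $|h|\le d/(4s)$. Each denominator $d_v-(2i-1)h$ has modulus at least $d_v/2$. Also
\[
|J(\mu)|\le\prod_v(2k_v-1)!!\le4^{|\mu|}\prod_{v:\,k_v>0}(k_v-1)!.
\]
Suppose that $\mu$ is connected and contains a vertex $u$. By the BEST theorem, at least $\prod_v(k_v-1)!/\prod_e\mu_e!$ closed walks in $G$ from $u$ have edge multiplicities $\mu$. So the total absolute weight of the connected $\mu\ni u$ with $l\le s$ edges is at most
\[
(8|z|)^l\ \E\prod_{\text{steps}}(1+i|h|).
\]
The expectation is over $l$ steps of the simple random walk from $u$, and $i$ is the number of earlier traversals of the edge being used. Given the past, each factor has mean at most $1+s|h|/d\le5/4$. The total is thus at most $(10|z|)^l$.

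For $|z|\le1/100$ it follows that, for every $u$, the absolute weights of the connected $\mu\ni u$, each multiplied by $e^{|V(\mu)|}$, sum to at most $1$. This is the Koteck\'y--Preiss criterion \cite{KP}. It implies that the sum over vertex-disjoint families has an analytic logarithm of modulus at most $n$. Cauchy's estimate in $z$ proves (i).

\subsection{Strands and part (ii)}

Let $H$ be obtained from $\lambda G$ by deleting at most $\ell$ edges, so that all degrees stay even. For (ii) we take $\ell=0$. For (iii) we have $\ell^2\le\lambda d$ and $d\ge d_0$. Then $H$ satisfies \eqref{gap} with $\gamma/2$, and each degree is at least half of its value in $\lambda G$. Below, $\deg$ and $\vol$ denote degrees and sums of degrees in $H$.

Fix $v\in S\subseteq V$ with $|S|\ge2$. Put $\bar S=V\setminus S$ and $\Delta=\deg v$. Cut the closed trails that meet $S$ at every visit to $S$, and call the pieces \emph{strands}. A strand with both ends at $v$ is a \emph{return}.

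Let $\E_S$ denote expectation conditional on the event that every closed trail meets $S$. This event has probability $Z_S(H;1)>0$. Under this conditioning, orient each strand by a fair coin. We obtain an orientation $\vec H$ that is balanced on $\bar S$. The number of strands is constant. So, given $\vec H$, all pairings of incoming with outgoing arcs on $\bar S$ that create no closed trail inside $\bar S$ are equally likely.

Let $\chi(x)$ be the probability that the random walk on $\vec H$ started at $x$ is at $v$ when it first meets $S$. On $S$, the function $\chi$ is the indicator of $v$.

\begin{Lemma}\label{strand}
Given $\vec H$, a strand whose first arc leads to $x$ ends at $v$ with probability $\chi(x)$.

More generally, prescribe some complete strands and an initial part, ending at $x\in\bar S$, of one more strand. Suppose that at most $\ell+1$ arcs are prescribed. The probability that all these occur and that the last strand ends at $v$ is at most $C\chi(x)\prod2/\deg u$, where the product is over the prescribed passages through vertices $u\in\bar S$.
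\end{Lemma}

\begin{proof}
We use the bijection from the BEST theorem. Traverse the strands in a fixed order of their first arcs, with the distinguished strand last. The last exits from the vertices of $\bar S$ form a forest directed towards $S$. Every such forest arises from exactly $\prod_{u\in\bar S}(\frac12\deg u-1)!$ pairings.

The distinguished strand makes the last exit from every vertex of $\bar S$ that it visits. It therefore ends at the root of the tree containing $x$. By the matrix-tree theorem, the proportion of forests in which this root is $v$ equals $\chi(x)$. This proves the first claim.

For the second claim, delete the prescribed arcs and add an arc from $S$ to $x$. Every forest of the new digraph is a forest of $\vec H$. If there are $k_u$ prescribed passages through $u$, the factorial at $u$ becomes $(\frac12\deg u-k_u-1)!$. Since $\ell^2\le\lambda d$, the ratio of the two products of factorials is at most $C\prod2/\deg u$.
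\end{proof}

Put
\[
Y(H,S,v)=Z_{S\setminus\{v\}}(H;z)/Z_S(H;z),
\]
and let $j$ be the number of returns. Pairing the edges at $v$ one return at a time gives
\[
Y(H,S,v)|_{z=1}=\E_S\prod_{i=1}^j\Big(1-\frac1{\Delta-2i+1}\Big)\ge\frac{\E_S(\Delta-2j)}\Delta .
\]
Now $\Delta-2j$ is the number of strands with exactly one end at $v$. By Lemma \ref{strand}, its mean given $\vec H$ is
\[
\sum_{x\to y,\ x\in S}\left((\chi(x)-\chi(y))^2+\chi(y)-\chi(y)^2\right).
\]
On $\bar S$ the function $\chi$ is harmonic and $\vec H$ is balanced. These two facts give
\[
\sum_{x\to y,\ x\in\bar S}(\chi(x)-\chi(y))^2=\sum_{x\to y,\ x\in S}\left(\chi(y)-\chi(y)^2\right).
\]
So the mean is the full Dirichlet energy of $\chi$. If $H=\lambda G$ and $r\in S\setminus\{v\}$, this energy is at least $\gamma\Delta/2$ by \eqref{gap}. In that case $Y|_{z=1}\ge\gamma/2$.

Finally, given that all closed trails meet $r$, there is only one of them with probability $\prod_{i=2}^{\lambda d_r/2}\frac{2i-2}{2i-1}\ge2/(\lambda d_r)$. For every $S\ni r$ we conclude that
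\begin{equation}\label{last}
\log p(\lambda G)=\log Z_S(\lambda G;1)+O(|S|+\log n).
\end{equation}
Taking $S=V$ proves (ii).

\subsection{Long returns}

From now on we assume the hypotheses of (iii), and that $S_0\subseteq S\setminus\{v\}$. Consider the random walk either on $H$ or on $\vec H$. Let $\varrho_t$ be the total weight of the walks of length $t$ from $v$ to $v$ with interior in $\bar S$. Here a step from $u$ has weight $1/\deg u$ in $H$ and $2/\deg u$ in $\vec H$. We claim that in both cases
\begin{equation}\label{tail0}
\sum_{t>s}\varrho_t\le C\left(e^{-cs}/d+n^{-1/2}\right).
\end{equation}

Let $P$ be the transition matrix restricted to $\bar S$, and let $\tilde P=(I+P)/2$. Weight norms and inner products by the degrees in $H$. Both $P$ and its adjoint are contractions for $p=1,2,\infty$. For $x$ supported on $\bar S$, the quantity $(x,(I-P)x)$ is the Dirichlet energy of $x$ in $H$. Hence
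\[
\|\tilde Px\|_2^2\le\|x\|_2^2-\tfrac12(x,(I-P)x)\le\|x\|_2^2-\frac\gamma4\Big(\|x\|_2^2-\frac{\|x\|_1^2}{\vol V}\Big).
\]
Iteration gives $\|\tilde P^tx\|_2^2\le(1-\gamma/4)^t\|x\|_2^2+\|x\|_1^2/\vol V$.

Moreover $\|x\|_1^2\le\vol\bar S\,\|x\|_2^2$. So each step also multiplies the squared norm by at most $1-\gamma\vol S/(4\vol V)$. Using each of these bounds for half of the steps, we obtain
\[
\sum_{t\ge s}\|\tilde P^tx\|_2^2\le C\left(e^{-cs}\|x\|_2^2+\|x\|_1^2/\vol S\right).
\]
The same holds for the adjoint.

We have $\varrho_1=0$ and $\varrho_{t+2}=(x',P^tx)/\Delta$, where $x$ and $x'$ describe the last and first steps. Their entries lie in $[0,4/d]$, and $\|x\|_1,\|x'\|_1\le2\Delta$. By the binomial theorem, $\sum_{t\ge s}P^t\le\frac12\sum_{t\ge s}\tilde P^t$ entrywise. Split each power of $\tilde P$ into two halves and apply the Cauchy--Schwarz inequality. This gives \eqref{tail0}, since $\Delta/\vol S\le2n^{-1/2}$.

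Define $\zeta=e^{c/4}$, with $c$ as in \eqref{tail0}. The hypotheses of (iii) give $n^{-1/2}\le\zeta^{-4\ell}/d$. Therefore
\begin{equation}\label{tail}
\sum_{t>s}\varrho_t\le\frac Cd\,\zeta^{-4s}\quad(0\le s\le\ell),\qquad\sum_{t\le\ell}\varrho_t\zeta^{2t}\le\frac Cd .
\end{equation}

\subsection{Part (iii)}

The $2i$ ends of $i$ given returns can be paired among themselves in $(2i-1)!!$ ways. The sum of $x^{\text{number of closed trails}}$ over these pairings is $x(x+2)\cdots(x+2i-2)$. Put
\[
b_i=\frac{(2i-3)!!}{(\Delta-1)(\Delta-3)\cdots(\Delta-2i+1)},\qquad\text{so that }\ b_i\le i!\,(4/\Delta)^i\ \text{ for }i\le\Delta/4 .
\]
Given the strands, average $\prod(1-z^{|\mathcal C|})$ over the pairing at $v$, the product being over the closed trails made up of returns. Taking $x=-1$ above, the result is
\[
1-\sum_Jb_{|J|}z^{e(J)}.
\]
Here $J$ runs over the nonempty sets of returns, and $e(J)$ is the total length of $J$. At $z=1$ this expression is a probability, so $\sum_Jb_{|J|}\le1$.

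Averaging over the remaining pairings gives
\begin{equation}\label{rec}
Y(H,S,v)=1-\sum_Jb_{|J|}\,w(J)\,z^{e(J)}\,\frac{Z_S(H-J;z)}{Z_S(H;z)}.
\end{equation}
Now $J$ runs over all nonempty sets of edge-disjoint possible returns, and $w(J)$ is the probability that they occur.

Let $u_1,u_2,\dots$ be the vertices of $J$ in $\bar S$, and put $S_i=S\cup\{u_1,\dots,u_i\}$. Once $S_i$ contains all vertices of $J$, deleting $J$ does not change $Z_{S_i}$. Hence, for $e(J)\le\ell$ and as long as the total number of deleted edges is at most $\ell$,
\begin{equation}\label{ratio}
\frac{Z_S(H-J;z)}{Z_S(H;z)}=\prod_i\frac{Y(H-J,S_i,u_i)}{Y(H,S_i,u_i)}.
\end{equation}

For a function $g$ analytic at $0$ and at $1$, with Taylor coefficients $g_t$ at $0$, define
\[
|g|_l=\sum_{t\le l}|g_t|\zeta^t+\zeta^{l+1}\Big|g(1)-\sum_{t\le l}g_t\Big|.
\]
This is the weighted $\ell^1$-norm on the algebra $\mathbb C[z]/(z^{l+1}(z-1))$, so it is submultiplicative. Also $|z^sg|_l=\zeta^s|g|_{l-s}$ for $s\le l$.

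Choose $0<\varepsilon\le1/2$ with $(1+\varepsilon)/(1-\varepsilon)\le\zeta$. We prove by induction on $l=0,\dots,\ell$ that
\begin{equation}\label{claim}
|Y(H,S,v)-1|_l\le\varepsilon
\end{equation}
whenever $H$ is missing at most $\ell-l$ edges of $\lambda G$ and $S_0\subseteq S\setminus\{v\}$.

\emph{Terms of \eqref{rec} with $e(J)\le l$.} By induction, \eqref{ratio} has $|\cdot|_{l-e(J)}$-norm at most $\zeta^{e(J)}$. Also $w(J)\le C\prod1/\deg u$, where the product is over the passages of $J$ through $\bar S$. Summing over ordered tuples of returns and using \eqref{tail} for $H$, we bound the total norm of these terms by
\[
C\sum_{i\ge1}\Big(4\sum_{t\le\ell}\varrho_t\zeta^{2t}\Big)^i=O(1/d).
\]

\emph{Terms with $e(J)>l$.} Their total norm is $\zeta^{l+1}\E_S\Sigma$. Here $\Sigma$ is the sum of $b_{|J|}$ over the sets $J$ of actual returns with $e(J)>l$. Call a sequence of distinct returns \emph{minimal} if its total length exceeds $l$, while that of every proper initial segment does not. Let
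\[
\Sigma'=\sum_{\text{minimal sequences}}(16/\Delta)^{i},
\]
where $i$ is the number of returns in the sequence.

We claim that $\Sigma\le2\Sigma'$. Suppose first that $j\le\Delta/8$. Use $b_i\le i!(4/\Delta)^i$, and note that the extensions of a minimal sequence contribute a factor of at most $\sum_{q\ge0}(4j/\Delta)^q\le2$. Suppose next that $j>\Delta/8$. A uniformly random ordering of the returns begins with exactly one minimal sequence. Each given minimal sequence has probability at most $(j-\ell)^{-i}\le(16/\Delta)^i$. So $\Sigma'\ge1\ge\Sigma$.

To estimate the mean of $\Sigma'$ given $\vec H$, prescribe the first $i-1$ returns, of lengths $t_1,\dots,t_{i-1}$. Also prescribe the first $\max\{s,1\}$ arcs of the last return, where $s=l-t_1-\dots-t_{i-1}\ge0$. Lemma \ref{strand} and \eqref{tail} for $\vec H$ bound the mean by
\begin{align*}
C\sum_{i\ge1}\ \sum_{t_1+\dots+t_{i-1}\le l}\ \prod_{q<i}8\varrho_{t_q}\ \sum_{t>s}\varrho_t
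&\le\frac Cd\,\zeta^{-l}\sum_{i\ge1}\Big(8\sum_{t\le\ell}\varrho_t\zeta^t\Big)^{i-1}\\
&=O(\zeta^{-l}/d).
\end{align*}
Thus both groups of terms have norm $O(1/d)$, and \eqref{claim} follows if $d_0$ is large.

Finally, $Z_{S_0}(\lambda G;z)$ is a product of at most $n$ ratios $Y$. By \eqref{claim} with $l=\ell$, each of them satisfies $|\log Y|_\ell\le1$. Hence $|a_\ell(1/\lambda)|\le n\zeta^{-\ell}$ and
\[
\Big|\log Z_{S_0}(\lambda G;1)-\sum_{s\le\ell}a_s(1/\lambda)\Big|\le n\zeta^{-\ell}.
\]
Since $\sqrt n\le n\zeta^{-\ell}$, part (iii) now follows from \eqref{last} with $S=S_0$.\qed

\end{document}
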